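# Non-relativistic strings on Lie groups from a two-sided null gauging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We realise non-relativistic strings on Lie groups with a bi-invariant string galilean structure as gauged Wess–Zumino–Witten (WZW) models. We classify the Lie algebras of these groups and show that each is, in a unique way, the quotient of a metric Lie algebra of index two by a central null plane. We gauge one null direction on the left and the other on the right. For the groups which admit wound strings, we compute the BRST cohomology on all modules with a suitable grading, characterise the ghost-free weight modules and derive the closed string spectrum. The construction keeps the physical real form and has equal left and right central charges. For an abelian group it gives the Gomis–Ooguri string itself. It applies to every galilean Lie group times a circle, where we also construct the NSR string.

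## 1. Introduction

The non-relativistic string of Gomis and Ooguri [1] (see also [2]) is a conformal field theory in which the two longitudinal coordinates belong to $\beta\gamma$ systems. Its propagating states wind around a longitudinal circle and have a galilean dispersion relation. The curved version is a sigma model on a string Newton–Cartan manifold [3], reviewed in [4]. Few curved backgrounds have been solved, a recent example being the limit of $\mathrm{AdS}_5\times S^5$ [5].

Figueroa-O'Farrill and Vishwa [6] proposed obtaining such strings by gauging a null central subgroup of a lorentzian WZW model. They treated the four-dimensional Nappi–Witten group, in split signature and in one particular free field realisation. After adding winding and two chiral bosons, they found a theory which resembles that of [1] but has different matter in its two chiral sectors. They left open the higher-dimensional groups in the lorentzian real form, the cohomology without a choice of realisation, the gauged WZW description of string galilean groups, and the NSR string.

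In this paper we solve these four problems by gauging two null directions, one in each chiral sector. The result is a family of non-relativistic strings whose states of winding number $w\neq0$ have positive norm and energy
$$E=\frac{h+\bar h-2}{wR}+\frac12\sum_j\mu_{yj}J_j .$$
Here $h,\bar h$ are conformal weights of transverse fields, twisted by angles proportional to $w$. The $J_j$ are angular momenta and the $\mu_{yj}$ are structure constants of the group.

Several ingredients are known. Null gauged WZW models were studied in [7]. Lindström and Roček [8] showed classically that $\beta\gamma$ systems are chiral null quotients of sigma models. The metric Lie algebras we meet occur in the classifications [9, 10]. The twisted free fields are those of Kiritsis and Kounnas [11]. For relativistic plane waves, Bianchi, D'Appollonio, Kiritsis and Zapata [12] introduced the relevant modules, which they found to be unitary in light-cone gauge, and Chen et al. [13] proved a covariant no-ghost theorem for the four-dimensional group. Our Virasoro computation adapts the light-cone filtration of [14, §4.4] and [1]. What we add is the classification and lifting theorem, the quantum construction, the cohomology for general modules with a converse to the no-ghost theorem, and the non-relativistic spectra.

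Section 2 classifies the Lie algebras and Section 3 describes the gauging. Section 4 contains the quantum theory, and Section 5 gives examples and a comparison with [6]. The free field and cohomology computations are in Appendices A and B.

## 2. Preliminaries

### 2.1. String galilean structures on Lie groups

We specialise the geometric notion of [15] to bi-invariant structures on Lie groups.

**Definition 1.** A real Lie algebra $\mathfrak k$ is *string galilean* if it has an ideal $\mathfrak k_0$ of codimension two, a euclidean inner product on $\mathfrak k_0$ and a lorentzian one on $\mathfrak k/\mathfrak k_0$, both invariant under $\mathfrak k$. A *lift* of $\mathfrak k$ is a metric Lie algebra $\mathfrak g$ with a central isotropic plane $\mathfrak z$ and an isomorphism $\mathfrak g/\mathfrak z\cong\mathfrak k$ mapping $\mathfrak z^\perp/\mathfrak z$ isometrically onto $\mathfrak k_0$.

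The indices $a,b$ take the values $\pm$ and are summed when repeated. The following is the string analogue of the correspondence between galilean and bargmannian Lie algebras in [16].

**Theorem 2.** *The string galilean Lie algebras are exactly the*
$$\mathfrak k=\mathfrak s\oplus\mathfrak a\oplus\mathbb RD_+\oplus\mathbb RD_-,\qquad \mathfrak k_0=\mathfrak s\oplus\mathfrak a,$$
*where $\mathfrak s$ is compact semisimple, $\mathfrak a$ is abelian, the $D_\pm$ project to a null basis, and the nonzero brackets outside $\mathfrak s$ are*
$$[D_a,X]=A_aX\quad(X\in\mathfrak a),\qquad [D_+,D_-]=\zeta\in\mathfrak a .$$
*Here $A_\pm\in\mathfrak{so}(\mathfrak a)$ commute and $A_\pm\zeta=0$.*

*Each such $\mathfrak k$ has a lift, unique up to isomorphism. It is $\mathfrak g=\mathfrak k\oplus\mathbb RZ^+\oplus\mathbb RZ^-$, where the inner product of $\mathfrak k_0$ is extended by $\langle D_a,Z^b\rangle=\delta_a^b$ and, for $X,Y\in\mathfrak a$ and $\epsilon_{+-}=1$,*
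$$[D_a,X]=A_aX-\epsilon_{ab}\langle\zeta,X\rangle Z^b,\qquad [X,Y]=\langle A_aX,Y\rangle Z^a,\qquad [D_+,D_-]=\zeta. \tag{2.1}$$

*Proof.* In a two-dimensional metric Lie algebra, $[X,Y]$ is orthogonal to both $X$ and $Y$, so $\mathfrak k/\mathfrak k_0$ is abelian. The euclidean Lie algebra $\mathfrak k_0$ is the orthogonal sum of its semisimple derived algebra $\mathfrak s$ and its centre $\mathfrak a$. Both are ideals of $\mathfrak k$.

All derivations of $\mathfrak s$ are inner, so we may choose the $D_\pm$ to commute with $\mathfrak s$. Then $\zeta\in\mathfrak a$, the $A_\pm$ are skew, and the Jacobi identity is equivalent to $[A_+,A_-]=0$. Shifting $D_a$ by $X_a\in\mathfrak a$ changes $\zeta$ by $A_+X_--A_-X_+$. We can thus make $\zeta$ orthogonal to the images of $A_\pm$, which means that $A_\pm\zeta=0$.

For the brackets (2.1), the form $\langle[X,Y],W\rangle$ is alternating. Pairing the jacobiator with a fourth vector therefore gives an alternating four-form. The jacobiator lies in $\mathfrak z$, because $\mathfrak k$ is a Lie algebra. So the four-form descends to the two-dimensional space $\mathfrak g/\mathfrak z^\perp$, and vanishes.

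Now take any lift. Choose preimages of $D_\pm$ which span an isotropic plane, let $Z^\pm$ be the dual basis of $\mathfrak z$, and identify $\mathfrak k_0$ with the orthogonal complement of these four vectors. The three-form $\langle[X,Y],W\rangle$ vanishes if one argument is in $\mathfrak z$ or if all three are in the span of $D_\pm$. If one argument is in $\mathfrak k_0$, it is determined by $\mathfrak k$. Hence the brackets are (2.1). ∎

We write
$$u^aD_a=tD_t+yD_y,\qquad u^\pm=t\pm y,\qquad D_t=D_++D_-,\qquad D_y=D_+-D_-,$$
and $A(u)=u^aA_a$, $A_y=A_+-A_-$.

The case $A_y=0=\zeta$ is a galilean Lie algebra in the sense of [6, 16], plus a line. Its lift is the corresponding *lorentzian* bargmannian Lie algebra plus $\mathbb R^{1,1}$. All generalised Nappi–Witten algebras occur in this way.

### 2.2. WZW models

We set $\alpha'=2$ and use worldsheet coordinates $\sigma^\pm=\sigma^0\pm\sigma^1$, with $\sigma^1\sim\sigma^1+2\pi$. The WZW action $S[g]$ has kinetic term $\frac1{2\pi}\int\langle g^{-1}\partial_+g,g^{-1}\partial_-g\rangle\,d\sigma^0d\sigma^1$ and obeys the Polyakov–Wiegmann identity
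$$S[gg']=S[g]+S[g']+\frac1\pi\int\langle g^{-1}\partial_-g,\ \partial_+g'\,g'^{-1}\rangle. \tag{2.2}$$
The left and right currents labelled by $X\in\mathfrak g$ are $\langle X,\partial_+g\,g^{-1}\rangle$ and $\langle X,g^{-1}\partial_-g\rangle$.

## 3. Gauged WZW models

### 3.1. Which groups admit wound strings?

Let $\widetilde K$ be the simply connected group of $\mathfrak k$, and let $u\colon\widetilde K\to\mathbb R^2$ integrate the map $\mathfrak k\to\mathfrak k/\mathfrak k_0$. A loop in a group $\widetilde K/\Gamma$ determines a central element $\gamma\in\Gamma$, and its longitudinal winding is $u(\gamma)$.

**Lemma 3.** *If $\gamma$ is central and $u=u(\gamma)\ne0$, then $\zeta=0$ and $e^{A(u)}=1$.*

*Proof.* Up to its semisimple factor, $\gamma=e^xe^{u^+D_+}e^{u^-D_-}$ with $x\in\mathfrak a$. Then $\operatorname{Ad}_\gamma$ acts on $\mathfrak a$ as $e^{A(u)}$, and $\operatorname{Ad}_\gamma D_\pm=D_\pm\mp u^\mp\zeta-A_\pm x$. Since $\zeta\perp A_\pm x$, the condition $\operatorname{Ad}_\gamma=1$ gives both claims. ∎

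In the quantum theory we therefore take $\zeta=0$. We choose the longitudinal circle to be spacelike and set
$$K=\widetilde K/\langle e^{2\pi RD_y}\rangle,\qquad e^{2\pi RA_y}=1. \tag{3.1}$$
By (2.1), $e^{2\pi RD_y}$ is also central in the simply connected group of $\mathfrak g$. We call the quotient $G$.

### 3.2. Which currents do we gauge?

The next result holds for any $\zeta$. Let $G\to K$ be a central extension by $\exp\mathfrak z\cong\mathbb R^2$ which integrates the lift. The one-forms $du^a=\langle Z^a,g^{-1}dg\rangle$ are closed and bi-invariant, and descend to the longitudinal vielbein of $K$. We gauge $Z^-$ on the left and $Z^+$ on the right:
$$S[g,\lambda]=S[g]+\frac1\pi\int\big(\lambda_+\partial_-u^++\lambda_-\partial_+u^-\big). \tag{3.2}$$

**Proposition 4.** *The action (3.2) is invariant under $g\mapsto g\,e^{\varepsilon_aZ^a}$, $\lambda_\pm\mapsto\lambda_\pm-\partial_\pm\varepsilon_\pm$. In the gauge defined by a section $s\colon K\to G$, it is the string Newton–Cartan sigma model of [3] with target $K$.*

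*Proof.* By (2.2), $S[g]$ changes by $\frac1\pi\int\partial_-u^a\partial_+\varepsilon_a$. Integrating the term $a=-$ by parts shows that this cancels the change in the second term of (3.2).

The Cartan three-form is invariant, and horizontal because $\mathfrak z$ is central, so it descends to $K$. The symmetric tensor $s^*\langle-,-\rangle$ restricts on $\ker du^+\cap\ker du^-$ to the transverse metric. The gauge-fixed action is the sigma model for these two tensors, with Lagrange multipliers imposing $\partial_\mp u^\pm=0$. This is the action of [3]. ∎

For $\zeta=0$ and $\mathfrak s=0$, take the section $g=e^{u^aD_a/2}e^xe^{u^aD_a/2}$. Applying (2.2) twice gives
$$\begin{aligned}2\pi\mathcal L={}&\langle\partial_+x,\partial_-x\rangle+\tfrac12\langle A(\partial_-u)x,\partial_+x\rangle-\tfrac12\langle A(\partial_+u)x,\partial_-x\rangle\\&-\tfrac14\langle A(\partial_+u)x,A(\partial_-u)x\rangle+2\lambda_+\partial_-u^++2\lambda_-\partial_+u^-.\end{aligned} \tag{3.3}$$
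For $A_\pm=0$ this is the Gomis–Ooguri lagrangian, with the gauge fields in the role of $\beta$ and $\bar\beta$.

## 4. The BRST treatment

Following the prescription of [6], we quantise in the gauge $\lambda_\pm=0$. Each chiral sector gains a ghost pair $(B,C)$ of weights $(1,0)$, and the constraints are $Z^-(z)=0$ and $\bar Z^+(\bar z)=0$. We define the physical states by taking the relative cohomology of the null gauging and then that of the Virasoro algebra.

### 4.1. Setting up the current algebra

The ideal $\mathfrak s\oplus(\ker A_+\cap\ker A_-)$ is an orthogonal euclidean summand of $\mathfrak g$. With $\mathfrak s$ at positive integer levels, it contributes a unitary CFT. We absorb this, together with any further matter, into a unitary CFT $V$.

What remains of $\mathfrak a$ is a sum of $\ell$ planes. The $j$th has an orthonormal basis $e_1,e_2$ with $A_ae_1=\mu_{aj}e_2$. We put $\mu_{yj}=\mu_{+j}-\mu_{-j}$, so that (3.1) says $R\mu_{yj}\in\mathbb Z$. We take $V$ to have central charges $24-2\ell$.

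The modes obey $[X_m,Y_n]=i[X,Y]_{m+n}+m\langle X,Y\rangle\delta_{m+n,0}$. A hermitian form is *invariant* if $X_n^\dagger=X_{-n}$ for real $X$, which fixes the real form. Let $P_j=(e_1+ie_2)/\sqrt2$ and let $P_j^*$ be its conjugate. The nonzero brackets are
$$\begin{gathered}{}[D_{a,m},Z^b_n]=m\delta_a^b\delta_{m+n,0},\qquad [P_{j,m},P^*_{j,n}]=m\delta_{m+n,0}+\mu_{aj}Z^a_{m+n},\\ [D_{a,m},P_{j,n}]=\mu_{aj}P_{j,m+n},\qquad [D_{a,m},P^*_{j,n}]=-\mu_{aj}P^*_{j,m+n}.\end{gathered} \tag{4.1}$$
The right currents obey the same relations with $\mu\mapsto-\mu$.

A module is *smooth* if every vector is killed by $X_n$ for large $n$. On a smooth module the Sugawara construction [17, 18] gives Virasoro operators $L_n$ with $[L_n,X_m]=-mX_{m+n}$.

**Definition 5.** A smooth module $M$ is *admissible* if the $Z^a_0$ act as real scalars and $M$ has a real grading, bounded below, in which $D_{a,n}$, $Z^a_n$ and $L_n$ have degree $-n$.

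This includes Verma modules, relaxed Verma modules and their spectral flows. We do not assume that $L_0$ or $D_{a,0}$ is diagonalisable.

### 4.2. Free field form of the modules

Let $\mathcal F_\pm$ be the Fock space of the nonzero modes of $D_\pm$ and $Z^\pm$. Let $\Omega\subset M$ be the joint kernel of $D_{a,n}$ and $Z^a_n$ for $n>0$. Put
$$\nu_j=\mu_{aj}Z_0^a,\qquad \theta_j=\nu_j-\lfloor\nu_j\rfloor,\qquad \varphi_j(z)=-\sum_{n\ne0}\frac{\mu_{aj}Z^a_n}{n}z^{-n}.$$
The realisation of [11] turns out to be forced on every admissible module, by the vacuum space method of [19].

**Proposition 6.** *An admissible module factorises as $M=\mathcal F_+\otimes\mathcal F_-\otimes\Omega$, with*
$$P_j(z)=e^{\varphi_j(z)}\alpha_j(z),\qquad P^*_j(z)=e^{-\varphi_j(z)}\alpha^*_j(z). \tag{4.2}$$
*The modes of $\alpha_j$ and $\alpha_j^*$ act on $\Omega$, with nonzero brackets*
$$[\alpha_{j,m},\alpha^*_{j,n}]=(m+\nu_j)\delta_{m+n,0},\quad [D_{a,0},\alpha_{j,m}]=\mu_{aj}\alpha_{j,m},\quad [D_{a,0},\alpha^*_{j,m}]=-\mu_{aj}\alpha^*_{j,m}. \tag{4.3}$$
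*Moreover $L_n=L_n^++L_n^-+L_n^\perp$, where*
$$L_n^\pm=\sum_k:\!D_{\pm,k}Z^\pm_{n-k}\!:,\qquad L_n^\perp=\sum_j\Big(\sum_m:\!\alpha_{j,m}\alpha^*_{j,n-m}\!:+\tfrac12\theta_j(1-\theta_j)\delta_{n,0}\Big). \tag{4.4}$$
*Conversely, (4.2) turns any smooth representation $\Omega$ of (4.3) into a representation of (4.1).*

The *frequency* of $\alpha_{j,m}$ is $m+\nu_j$, and that of $\alpha^*_{j,m}$ is $m-\nu_j$. Normal ordering puts positive frequencies on the right.

*Proof.* See Appendix A. ∎

### 4.3. Null gauging cohomology

The left BRST operator is $d=\sum_nC_{-n}Z^-_n$. The ghost vacuum is annihilated by $B_{n\ge0}$ and $C_{n>0}$, and the relative complex is $\ker B_0\cap\ker Z_0^-$.

**Proposition 7.** *Let $M$ be admissible. If $Z_0^-\neq0$, the cohomology of $d$ vanishes. If $Z^-_0=0$, the relative cohomology is $\mathcal F_+\otimes\Omega$, in ghost number zero. The Virasoro algebra acts on it by $L_n^++L_n^\perp$, with central charge $2\ell+2$.*

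*Proof.* See Appendix B.1. ∎

The currents in $(Z^-)^\perp$ commute with $d$, and $Z^-_n=\{d,B_n\}$ is exact. So the cohomology is a module for the current algebra of $(Z^-)^\perp/\mathbb RZ^-$, which is the lorentzian bargmannian algebra with derivation $A_+$. The right movers give the one with derivation $-A_-$. Including $V$, both sectors have central charge 26.

### 4.4. Virasoro cohomology

Suppose that $Z_0^-=0$ and $Z_0^+=p\ne0$. Define the mass-shell operator
$$\mathcal H=pD_{+,0}+L_0^\perp+L_0^V-1\qquad\text{on }\Omega\otimes V.$$

**Theorem 8.** *For admissible $M$, the Virasoro BRST cohomology of $\mathcal F_+\otimes\Omega\otimes V$ is $\ker\mathcal H$ in ghost number one, $\operatorname{coker}\mathcal H$ in ghost number two, and zero otherwise. The relative cohomology is $\ker\mathcal H$. If $M$ has an invariant hermitian form, this last identification is an isometry.*

*Proof.* See Appendix B.2. ∎

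For real $q$, let $M_q$ be the twist of $M$ by the automorphism $D_{+,0}\mapsto D_{+,0}+q$. These modules differ only in their longitudinal momentum.

**Theorem 9.** *Suppose also that $M\neq0$ has an invariant hermitian form, and that $L_0$ and $D_{+,0}$ are diagonalisable with real eigenvalues. The following are equivalent.*

1. *The physical states of $M_q$ have a positive-definite inner product for every $q$.*
2. *$\Omega$ is positive-definite.*
3. *$\Omega$ is the tensor product of a positive-definite space with the Fock space of the oscillators of nonzero frequency, built on a vacuum which the positive frequencies annihilate.*

*If these hold and $L_0$ is bounded below, then $|\nu_j|\le1$ for all $j$.*

*Proof.* By Theorem 8, the physical space of $M_q$ is the eigenspace of $\mathcal H$ with eigenvalue $-pq$. These eigenspaces are mutually orthogonal and span $\Omega\otimes V$. So (1) and (2) are equivalent.

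We have $\alpha_{j,m}^\dagger=\alpha^*_{j,-m}$. By (4.3), the Fock space in (3) is therefore positive-definite, and (3) implies (2).

Assume (2). On $\Omega$ the operator $L_0^\perp=L_0-pD_{+,0}$ is diagonalisable, and (4.4) shows that it is non-negative. Each oscillator of positive frequency lowers it by at least a fixed positive amount. The algebraic Stone–von Neumann theorem, recalled in Appendix A, then gives (3).

Finally, if $\nu_j>1$ then $\alpha^*_{j,1}$ is a creation operator, and if $\nu_j<-1$ then $\alpha_{j,1}$ is one. In either case an injective operator lowers $L_0$ by one, so $L_0$ is unbounded below. ∎

The modules in (3) generalise the modified highest weight modules of [12], and the bound agrees with [12, 13]. Theorem 9 shows that there are no other ghost-free families. In particular, Verma modules cannot describe the strings of large winding.

### 4.5. The resulting string theory

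We now need the state space of the ungauged WZW model. The general classical solution is $g_L(\sigma^+)g_R(\sigma^-)$, which can be written, up to a central factor, as
$$g=e^{u_L^a(\sigma^+)D_a}\,e^{X}\,e^{u_R^a(\sigma^-)D_a},\qquad \partial_+\partial_-X=0.$$
Let $2\pi k_L$ and $2\pi k_R$ be the periods of $u_L$ and $u_R$. In the sector of winding number $w$, periodicity requires
$$k_L-k_R=wR\,(1,-1),\qquad X(\sigma^1+2\pi)=e^{-2\pi A(k_L)}X(\sigma^1).$$
As is standard for plane waves [11, 12], we define the quantum model by quantising these free fields.

Put $\nu_j=\mu_{aj}k_L^a$ and $\bar\nu_j=-\mu_{aj}k_R^a$, so that $\nu_j+\bar\nu_j=wR\mu_{yj}\in\mathbb Z$. Let $T_j$ be the positive-energy Fock space of a twisted complex boson. Its modes are $f_{j,r}$ with $r\in\mathbb Z+\nu_j$ and $\bar f_{j,r}$ with $r\in\mathbb Z-\nu_j$, and they satisfy $[f_{j,r},f_{j,r}^\dagger]=[\bar f_{j,r},\bar f^\dagger_{j,r}]=r$.

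Both $f_j$ and $\bar f_j$ have charge one under the angular momentum $J_j$, and the twisted vacuum is neutral. When $\nu_j\in\mathbb Z$, the common zero mode $f_{j,0}=\bar f_{j,0}$ is the momentum in the plane. We then work at fixed modulus of this momentum, in a basis which diagonalises $J_j$.

With $T=\bigotimes_jT_j$, the sector $(w,k_L,k_R)$ is the subspace of
$$\mathcal F_+\otimes\mathcal F_-\otimes\bar{\mathcal F}_+\otimes\bar{\mathcal F}_-\otimes\bigoplus_{\pi\in\mathbb R^2}\mathbb C|\pi\rangle\otimes T$$
on which $n:=R\bar D_{y,0}$ is an integer. The zero modes are $Z_0^a=k_L^a$, $\bar Z_0^a=k_R^a$ and
$$D_{a,0}=\pi_a+\tfrac12\sum_j\mu_{aj}J_j,\qquad \bar D_{a,0}=\pi_a-\tfrac12\sum_j\mu_{aj}J_j. \tag{4.5}$$
The remaining currents are given by (4.2) and its right-moving version, with
$$\alpha_{j,m}=U_jf_{j,m+\nu_j},\qquad \bar\alpha_{j,m}=U_j^{-1}\bar f_{j,m+\bar\nu_j},$$
where $U_j$ shifts $\pi_a$ by $\frac12\mu_{aj}$.

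These operators satisfy (4.3) and its right-moving version, the two sets commute, and they preserve the integrality of $n$. Grading by the oscillator level plus $L_0^\perp$ shows that each sector is admissible on the left, and similarly on the right. Modulo integers,
$$L_0-\bar L_0\equiv wn+\sum_j\nu_jJ_j+L_0^\perp-\bar L_0^\perp\equiv0,$$
because the left and right zero-point energies in (4.4) are equal.

The energy $E=-\pi_+-\pi_-$ generates translations of $t$ in the coordinates of (3.3). We write $h=L_0^\perp+L_0^V$ and $\bar h=\bar L_0^\perp+\bar L_0^V$.

**Theorem 10.** *For $w\neq0$ the twists are $\nu_j=wR\mu_{+j}$. The physical states with longitudinal momentum $n\in\mathbb Z$ are isometric to the subspace of $T\otimes V$ on which*
$$wn+h-\bar h+\sum_j\nu_jJ_j=0. \tag{4.6}$$
*They have positive norm, and their energy is*
$$E=\frac{h+\bar h-2}{wR}+\frac12\sum_j\mu_{yj}J_j. \tag{4.7}$$

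*Proof.* Proposition 7 forces $k_L^-=0=k_R^+$. Hence $k_L=(wR,0)$ and $k_R=(0,wR)$.

Apply Theorem 8 on the left and then on the right, with $p=wR$. What remains is the subspace of the positive-definite space $\bigoplus_\pi\mathbb C|\pi\rangle\otimes T\otimes V$ on which
$$wR\,D_{+,0}=1-h,\qquad wR\,\bar D_{-,0}=1-\bar h.$$
By (4.5), these equations determine $\pi$ on each joint eigenvector of $h$, $\bar h$ and the $J_j$. Their sum gives (4.7). Their difference gives (4.6), since $wn=wR(D_{+,0}-\bar D_{-,0})-\sum_j\nu_jJ_j$. ∎

### 4.6. The NSR string

We now take $A_y=0$, so that $K$ is a galilean Lie group times a circle. The flat case was treated in [1, 20]. The $N=1$ current algebra has additional fermions $\psi^X_r$, with $r\in\mathbb Z+\frac12$ (NS) or $r\in\mathbb Z$ (R), and
$$[X_m,\psi^Y_r]=\psi^{i[X,Y]}_{m+r},\qquad \{\psi^X_r,\psi^Y_s\}=\langle X,Y\rangle\delta_{r+s,0}. \tag{4.8}$$

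To define the state space we add free fermions $\psi^{D_a}$ and $\psi^{Z^a}$ in each chiral sector. We also enlarge each $T_j$ by the ordinary NS or R Fock spaces of a left and a right complex fermion. Their charges $J^F_j$ and $\bar J_j^F$ are included in $J_j$, and their ordinary Virasoro zero modes are $L^F_{j,0}$ and $\bar L^F_{j,0}$.

Let $\chi_j$ be $U_j$ times the left fermion, and put $\xi_j=\mu_{aj}\psi^{Z^a}$. We replace (4.2) by
$$\begin{aligned}\psi^{P_j}&=e^{\varphi_j}\chi_j,& P_j&=e^{\varphi_j}(\alpha_j+\xi_j\chi_j),\\ \psi^{P^*_j}&=e^{-\varphi_j}\chi^*_j,& P^*_j&=e^{-\varphi_j}(\alpha^*_j-\xi_j\chi_j^*),\end{aligned} \tag{4.9}$$
and similarly on the right. Appendix A shows that these fields satisfy (4.1) and (4.8). We gauge the multiplets $(\psi^{Z^-},Z^-)$ on the left and $(\bar\psi^{Z^+},\bar Z^+)$ on the right.

**Theorem 11.** *Let $V$ be a unitary $N=1$ theory with central charges $12-3\ell$, and let $w\ne0$. Include in $h$ and $\bar h$ the fermionic terms*
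$$\sum_j\big(L^F_{j,0}-\nu_jJ_j^F+\tfrac12\nu_j^2\big)\qquad\text{and}\qquad\sum_j\big(\bar L^F_{j,0}+\nu_j\bar J_j^F+\tfrac12\nu_j^2\big).$$
*In each NS or R sector, the physical states form the positive-definite subspace of $T\otimes V$ defined by (4.6). Their energy is $E=(h+\bar h-1)/(wR)$.*

*Proof.* See Appendix B.3. ∎

The two fermion parities descend to the cohomology, so a GSO projection can be imposed on the result.

## 5. Discussion

### 5.1. Comments on geometry

Take $\ell=0$ and let $V$ consist of 24 free bosons with momentum $k$ and levels $N,\bar N$. Theorem 10 gives
$$E=\frac{k^2+N+\bar N-2}{wR},\qquad \bar N-N=wn.$$
This is the spectrum of [1] at $\alpha'=2$.

Next take $\ell=1$ and $\mu_+=\mu_-=\omega>0$. The target is the null reduction of the lorentzian Nappi–Witten group, identified in [6] with three-dimensional galilean anti-de Sitter spacetime, times a circle. For $0<wR\omega<1$, exciting only the two oscillators of frequency $wR\omega$ gives
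$$E=\omega(n_1+n_2+1)-wR\omega^2+\frac{L_0^V+\bar L_0^V-2}{wR}.$$
This is the isotropic oscillator predicted by the potential in (3.3). When $wR\omega$ is an integer, the plane has a zero mode and the string is no longer confined. This agrees with the long strings of [12], as one expects from the longitudinal T-duality of [3].

### 5.2. Comments on the one-sided gauging

A single chiral gauging lowers the central charge by two on one side only, which accounts for the heterosis in [6]. Our cohomology differs from theirs for two further reasons.

First, their gauged action imposes $\langle Z,\partial g\,g^{-1}\rangle=0$. This is the component of $\partial g\,g^{-1}$ along $D$, but it is the current labelled by $Z$ in the operator products. Their BRST operator is built instead from the current labelled by $D$, and so gauges a non-central subgroup.

Second, in their realisation and in picture zero, the zero mode of that current is $\frac12\partial/\partial\tilde\gamma_0-(\beta\gamma)_0$, acting on polynomials in $\tilde\gamma_0$. This operator is BRST exact, and it is invertible wherever $(\beta\gamma)_0\ne0$. Only the neutral part of the $\beta\gamma$ module can therefore survive. The filtration used there is unbounded, so its spectral sequence need not converge to the cohomology. The filtration in Appendix B.2 is finite on each graded subspace.

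### 5.3. Future work

We have not computed the spectrum at $w=0$, nor any amplitudes or one-loop partition functions. The groups with $\zeta\ne0$ have no wound strings by Lemma 3, but their quotients by non-central longitudinal translations may have them. The NSR string with $A_y\ne0$ also remains to be worked out.

## Appendix A. Free field computations

We use the algebraic Stone–von Neumann theorem [21, Lemma 9.13]. Consider a module for a Heisenberg algebra at nonzero level. Suppose that every vector is killed by all sufficiently long products of annihilation operators, and by all but finitely many single ones. Then the module is the tensor product of the Fock space with the joint kernel of the annihilation operators.

### A.1. Proof of Proposition 6

The grading is bounded below, so the theorem applies to the nonzero modes of $D_a$ and $Z^a$. This gives the factorisation.

We drop the index $j$ and write $\mu Z=\mu_aZ^a$. The modes of $Z^a$ commute with each other and with $P$ and $P^*$. Hence $\alpha=e^{-\varphi}P$ and $\alpha^*=e^{\varphi}P^*$ are well-defined fields. For $m\ne0$,
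$$[D_{a,m},\varphi(z)]=\mu_az^m,\qquad [D_{a,m},P(z)]=\mu_az^mP(z).$$
So $\alpha$ commutes with all nonzero longitudinal modes, and so does $\alpha^*$. Their charges under $D_{a,0}$ are those of $P$ and $P^*$.

Put $\delta=\sum_mz^{-m-1}w^m$. Since $\partial\varphi(w)=\mu Z(w)-\nu/w$,
$$[\alpha(z),\alpha^*(w)]=e^{\varphi(w)-\varphi(z)}\big(\partial_w\delta+\mu Z(w)\delta\big)=\partial_w\delta+\frac\nu w\,\delta.$$
This is (4.3). Reading the calculation backwards proves the converse.

The $L_n^\perp$ are the Virasoro operators of $\ell$ twisted complex bosons, with central charge $2\ell$. They commute with $D_{a,0}$ and satisfy $[L_n^\perp,\alpha_m]=-(m+\nu)\alpha_{m+n}$. It follows that
$$[L_n^\perp,P(z)]=\big(z^{n+1}(\partial-\mu Z(z))+(n+1)z^n\big)P(z).$$
On the other hand, (4.1) gives $[L_n^++L_n^-,P(z)]=z^{n+1}\mu Z(z)P(z)$. The same holds for $P^*$ with $\mu\mapsto-\mu$. So every current is primary of weight one under $L'_n=L_n^++L_n^-+L_n^\perp$.

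The difference $\Delta_n=L_n-L'_n$ thus commutes with all currents. It therefore commutes with $L_m$ and $L'_m$, which are built from the currents, and so $[L_m,L_n]=[L'_m,L'_n]$. This reads
$$(m-n)\Delta_{m+n}+\frac{c-c'}{12}(m^3-m)\delta_{m+n,0}=0,$$
which forces $\Delta_n=0$ for all $n$. ∎

### A.2. The supersymmetric currents

In (4.9), the fields $e^{\varphi}\alpha$ and $e^{-\varphi}\alpha^*$ satisfy (4.1) and commute with all the fermions. The additional terms $\xi\psi^P$ and $-\xi\psi^{P^*}$ have the correct brackets with $D_{a,m}$. They also produce (4.8), since
$$[\xi\psi^P(z),\psi^{P^*}(w)]=\xi(w)\delta,\qquad [\xi\psi^P(z),\psi^{D_a}(w)]=-\mu_a\psi^P(w)\delta,$$
and likewise for the conjugates. Their mutual bracket is proportional to $\xi(z)\xi(w)\delta=0$, so (4.1) is unchanged.

The supercurrent is the sum of three anticommuting free field supercurrents, $\mathcal G=\mathcal G^++\mathcal G^-+\mathcal G^\perp$, where
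$$\mathcal G^\pm=\psi^{D_\pm}Z^\pm+\psi^{Z^\pm}D_\pm,\qquad \mathcal G^\perp=\sum_j(\chi_j\alpha_j^*+\chi_j^*\alpha_j).$$
To check that it maps $\psi^X$ to $X$, note that
$$[\mathcal G_r,\varphi(z)]=\sum_{n\neq0}\xi_{r+n}z^{-n},\qquad \{\mathcal G_r,\chi(z)\}=z^{r+1/2}\alpha(z)+\xi_r\chi(z).$$
Together these give $\{\mathcal G_r,\psi^P(z)\}=z^{r+1/2}P(z)$. The case of $P^*$ is conjugate, and the longitudinal cases are immediate.

The mode $\chi_r$ has frequency $r+\nu$. So the fermionic part of $L_0^\perp$ is the spectral flow $L_0^F-\nu J^F+\frac12\nu^2$ of the ordinary one. On the right, $\bar\nu=-\nu$ because $A_y=0$.

## Appendix B. Cohomology computations

### B.1. Null gauging cohomology

Put $\kappa=\sum_{n\ne0}B_nD_{-,-n}$. Then
$$\{d,\kappa\}=\sum_{n\ne0}\big(nC_{-n}B_n+D_{-,-n}Z^-_n\big)=N^-.$$
Here $N^-$ is the total level of the nonzero modes of $D_-$, $Z^-$, $B$ and $C$. The reordering constants cancel for each $n<0$.

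The operator $N^-$ is diagonalisable and exact, so the cohomology is that of $\ker N^-$. This is the Kugo–Ojima quartet mechanism. The kernel is $\mathcal F_+\otimes\Omega\otimes\Lambda[C_0]$, with differential $C_0Z_0^-$. Since $\kappa$ preserves $\ker B_0$, the same argument applies to the relative complex.

The operator $L_n^-+L_n^{BC}$ commutes with $d$ and changes $N^-$ by $-n$. For $n\ne0$ it therefore acts as zero on the cohomology. The zero mode is proportional to the commutator of the modes $n=\pm1$, so it acts as zero too. This leaves $L_n^++L_n^\perp$ and proves Proposition 7. ∎

### B.2. Virasoro cohomology

Write $D=D_+$, $Z=Z^+$ and $W=\Omega\otimes V$. Let $|{\downarrow}\rangle$ be the state of ghost number one annihilated by $b_{n\ge0}$ and $c_{n>0}$.

For $n\ne0$, give $Z_n$ *light-cone degree* $+1$ and $D_n$ light-cone degree $-1$. The BRST operator splits as $Q=Q_{-1}+Q_0+Q_1$, with
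$$Q_{-1}=p\sum_{n\ne0}c_{-n}D_n,\qquad Q_1=D_0\sum_{n\ne0}c_{-n}Z_n.$$
Put $\kappa=p^{-1}\sum_{n\neq0}b_nZ_{-n}$. As in B.1, $\{Q_{-1},\kappa\}=N$ is the level of the nonzero modes of $D$, $Z$, $b$ and $c$.

Let $\Pi$ be the projector onto $\ker N=W\otimes\Lambda[c_0]|{\downarrow}\rangle$, and put $\eta=\kappa N^{-1}(1-\Pi)$. Then $\eta$ has light-cone degree one, and
$$\{Q_{-1},\eta\}=1-\Pi,\qquad \eta^2=\eta\Pi=\Pi\eta=0.$$

Put $Q'=Q_0+Q_1$. We use the homological perturbation lemma [22]. It states that if $\eta Q'$ is locally nilpotent, then $\iota=(1+\eta Q')^{-1}$ is a quasi-isomorphism from $(\ker N,\Pi Q'\iota)$ to the full complex with differential $Q$.

Both $\eta$ and $Q'$ preserve the sum of $N$, $L_0^V$ and the grading of $\Omega$. The last two are bounded below. So $N$ is bounded on each homogeneous subspace, and hence so is the light-cone degree. Since $\eta Q'$ strictly raises that degree, it is locally nilpotent.

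The image of $\Pi$ has light-cone degree zero, so only the lowest term contributes to the induced differential:
$$\Pi Q'\iota=\Pi Q_0\Pi=c_0\mathcal H.$$
The cohomology of this two-term complex is $\ker\mathcal H$ in ghost number one and $\operatorname{coker}\mathcal H$ in ghost number two.

The relative complex is $\ker b_0\cap\ker(N+\mathcal H)$. It is preserved by each $Q_i$, by $\eta$ and by $\Pi$. Its intersection with $\ker N$ is $\ker\mathcal H\otimes|{\downarrow}\rangle$, on which the induced differential vanishes.

The inner product on relative cohomology is induced by $\langle-,c_0-\rangle$, which pairs light-cone degree $k$ only with degree $-k$. The representative $\iota v$ is $v$ plus terms of positive degree. So $\iota$ is an isometry, which completes the proof of Theorem 8. ∎

### B.3. The NSR string

Introduce commuting ghosts with $[\beta_r,\gamma_s]=\delta_{r+s,0}$, on a vacuum annihilated by $\beta_{r\ge0}$ and $\gamma_{r>0}$. Add $\sum_r\gamma_{-r}\psi^{Z^-}_r$ to $d$, and add $\sum_{r\ne0}r\beta_r\psi^{D_-}_{-r}$ to the homotopy $\kappa$ of B.1. The anticommutator gains the term
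$$\sum_{r\ne0}r\big(\gamma_{-r}\beta_r+\psi^{D_-}_{-r}\psi^{Z^-}_r\big),$$
which is the level of the new nonzero modes.

In the R sector there remains the differential $\gamma_0\psi_0^{Z^-}$ on $\mathbb C[\gamma_0]\otimes\mathbb C^2$, where $\mathbb C^2$ is the Clifford module of $\psi_0^{D_-}$ and $\psi_0^{Z^-}$. Its cohomology is one-dimensional.

In both sectors, the relative cohomology is therefore obtained by setting $Z_0^-=0$ and deleting the multiplets of $D_-$ and $Z^-$ together with the ghosts. We give it the hermitian form of the remaining tensor factors. The level argument of B.1 shows that the supercurrent acts on it as $\mathcal G^++\mathcal G^\perp$.

We are left with two free multiplets of signature $(1,1)$, tensored with a unitary positive-energy module $W$ of central charge 12. On each eigenspace of $D_{+,0}$ the longitudinal momentum $k$ is nonzero, with $\frac12k^2=wRD_{+,0}$.

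The standard NSR no-ghost theorem [14, ch. 10] (see also [23]) now applies. It identifies the relative cohomology, in picture $-1$ for NS and $-\frac12$ for R, with the positive-definite subspace of $W$ on which $\frac12k^2+L_0^W=\frac12$. The proof of Theorem 10, with the intercept $1$ replaced by $\frac12$, then gives Theorem 11. ∎
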